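\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}

\title{Matroid-restricted $b$-branchings:\\ packing and unimodular triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kakimura, Kamiyama, and Takazawa characterized the digraphs that contain disjoint $b$-branchings with prescribed indegrees, and derived the integer decomposition property of the $b$-branching polytope. We strengthen both results, allowing an arbitrary matroid constraint on the arcs entering each vertex. We first characterize the existence of a packing under arc capacities, and find in strongly polynomial time a packing whose members are linearly independent. This yields a tight bound on the number of distinct members. We then prove that the associated polytope has a regular unimodular triangulation, even if bounds are imposed on the indegrees and on the size. In particular, it has the integer Carath\'eodory property, which for arborescences answers a question of Gijswijt and Regts. Finally, we show that the triangulation cannot in general be flag, and that integer decomposition fails for every stronger sparsity count $b(X)-\ell$ with $\ell\ge2$.
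\end{abstract}

\section{Introduction}
\label{SECintro}

The common independent sets of two matroids are described by a simple linear system, but an integer point in a dilation of this polytope need not split into common independent sets. Branchings in digraphs are a well-known exception: by Edmonds' disjoint branchings theorem \cite{Edm73}, their polytope has the \emph{integer decomposition property} \cite{BT81}. The aim of this paper is to obtain decompositions of a much stronger kind, for a much wider class.

Let $D=(V,A)$ be a digraph and let $b\in\ZZ_{++}^V$. We write $\delta^-(v)$ for the set of arcs entering $v$, $F[X]$ for the set of arcs of $F\subseteq A$ with both ends in $X\subseteq V$, and $b(X)=\sum_{v\in X}b(v)$. Suppose that each vertex $v$ carries a matroid $\M_v$ on $\delta^-(v)$ of rank at most $b(v)$. Call $F\subseteq A$ \emph{independent} if $F\cap\delta^-(v)$ is independent in $\M_v$ for every $v$. An independent set $F$ is a \emph{matroid-restricted $b$-branching}, or briefly a \emph{restricted $b$-branching}, if
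\begin{align}
\label{EQsparsity}
|F[X]|\le b(X)-1\quad(\emptyset\ne X\subseteq V).
\end{align}
If each $\M_v$ is uniform of rank $\min\{b(v),|\delta^-(v)|\}$, these are the \emph{$b$-branchings}; if moreover $b\equiv1$, they are the branchings. Both generalizations are due to Kakimura, Kamiyama, and Takazawa \cite{KKT20}. For $b$-branchings, they proved a packing theorem with prescribed indegrees and the integer decomposition property. For restricted $b$-branchings, they gave an optimization algorithm.

Two successive strengthenings of integer decomposition have been studied. The \emph{integer Carath\'eodory property} asks that the distinct summands be affinely independent. A \emph{regular unimodular triangulation} provides such decompositions for all points at once, as the optimal solutions for a single linear objective. Precise definitions are given in Section \ref{SECpre}. The first of these already fails for some $0/1$ polytopes with the integer decomposition property \cite{BGHMW99}. Gijswijt and Regts \cite[Question 2]{GR12} asked whether it holds for the $r$-arborescence polytope.

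Our first result (Theorem \ref{THMpacking}) extends the packing theorem of \cite{KKT20} to restricted $b$-branchings, with arc capacities and with a demand for each of $k$ prescribed indegree vectors. Whenever a packing exists, there is one whose members, tagged with the index of their indegree vector, are linearly independent. It has at most $|A|-n+k$ distinct members, where $n$ is the number of vertices entered by an arc. This bound is tight, and such a packing can be found in strongly polynomial time (Theorem \ref{THMalgo}).

Our second result (Theorem \ref{THMtriang}) is that the convex hull of the restricted $b$-branchings has a regular unimodular triangulation. This remains true under arbitrary lower and upper bounds on the indegrees and on the size. In particular, the question of Gijswijt and Regts has a positive answer. Two examples show that the result cannot be pushed further in two natural directions. A $b$-branching polytope may have no flag triangulation (Proposition \ref{PROPflag}). If $b(X)-1$ in \eqref{EQsparsity} is replaced by $b(X)-\ell$ for any $\ell\ge2$, then restricted $b$-branchings lose even the integer decomposition property (Proposition \ref{PROPell}).

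Both theorems come from one observation. Grow the members of a packing arc by arc, each time adding the new arc to as many copies as possible. Every step then has integer length, and the whole process solves a single lexicographic linear program. The optimum is thus both integral and a vertex.

\medskip

We now turn to related work. Growing branchings one arc at a time goes back to Lov\'asz \cite{Lov76}. Steps of maximum length were used for capacitated packing by Gabow and Manu \cite{GM98} and Schrijver \cite{Sch03}, and we borrow this idea. For branchings with $k$ prescribed root sets, Schrijver's bound $|A|+|V|^3+k$ on the number of distinct members was later reduced to $|A|+k-1$ \cite{LL13,Les16}; see also \cite{LW15}. For spanning arborescences the bound $|A|-|V|+2$ is known \cite{GKS}, and our bound specializes to it. These results give the bound $|A|$ on the Carath\'eodory rank of the arborescence polytope that Seb\H{o} \cite{Seb90} asked about. Affine independence requires more, namely at most $\dim Q+1$ members for a point of any face $Q$. We know of no earlier proof of it, nor of a unimodular triangulation, for arborescences.

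Takazawa \cite{Tak22eq} proved the integer decomposition property for $b$-branchings of fixed size and with indegrees fixed on a set of vertices. Theorem \ref{THMtriang} strengthens these results. His packing theorem for $b$-bibranchings \cite{Tak22bi} generalizes \cite{KKT20} in a different direction. For matroid base polytopes, the integer Carath\'eodory property is due to Gijswijt and Regts \cite{GR12}, and a regular unimodular triangulation to Backman and Liu \cite{BL25}. These polytopes are the case of Theorem \ref{THMtriang} in which all arcs are parallel. The base polytope of the Fano matroid has no regular unimodular flag triangulation \cite{DFMR26}; our example needs only uniform matroids.

\medskip

The paper is arranged as follows. Section \ref{SECpre} collects the known results that we use. Section \ref{SEClex} analyzes a greedy algorithm on an abstract forest. We apply it to packing in Section \ref{SECpacking} and to triangulation in Section \ref{SECtriang}. Section \ref{SECconcl} lists some questions that remain open.

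\section{Preliminaries}
\label{SECpre}

Digraphs may have parallel arcs but no self-loops. We assume that no $\M_v$ has a loop, since such an arc can be deleted, and denote the rank function of $\M_v$ by $\rho_v$. For $X\subseteq V$, let $\delta^-(X)$ be the set of arcs entering $X$. For $F\subseteq A$, put $d_F^-(X)=|F\cap\delta^-(X)|$ and $F_v=F\cap\delta^-(v)$, and let $d_F^-\in\ZZ_+^V$ be the indegree vector of $F$. We write $\chi^F$ for an incidence vector, $\one(\cdot)$ for the truth value of a statement, and $[k]=\{1,\dots,k\}$. For $d\in\ZZ_+^V$ with $d\le b$, define
\[
U(d)=\{v\in V\colon d(v)<b(v)\}.
\]
The following is a reformulation of the key lemma of \cite{KKT20}.

\begin{lemma}
\label{LEMreach}
An independent set $B$ is a restricted $b$-branching if and only if every vertex is reachable from $U(d_B^-)$ in $(V,B)$.
\end{lemma}

\begin{proof}
We have $|B[X]|=\sum_{v\in X}d_B^-(v)-d_B^-(X)$ and $d_B^-\le b$. Hence a nonempty set $X$ violates \eqref{EQsparsity} exactly when it avoids $U(d_B^-)$ and no arc of $B$ enters it.
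\end{proof}

We use three known theorems. The \emph{root set} of a branching is the set of vertices that it does not enter.

\begin{theorem}[Edmonds \cite{Edm73}]
\label{THMedm}
For $R_1,\dots,R_k\subseteq V$, there exist disjoint branchings with root sets $R_1,\dots,R_k$ if and only if $d_A^-(X)\ge|\{i\colon X\cap R_i=\emptyset\}|$ for every nonempty $X\subseteq V$.
\end{theorem}

\begin{theorem}[Edmonds and Fulkerson \cite{EF65}]
\label{THMef}
Let $\mathbf N_1,\dots,\mathbf N_k$ be matroids on $E$ with rank functions $r_1,\dots,r_k$, and let $s_1,\dots,s_k\in\ZZ_+$. There exist disjoint sets $I_1,\dots,I_k$, with $I_i$ independent in $\mathbf N_i$ and $|I_i|=s_i$, if and only if $|Y|\ge\sum_i\max\{0,s_i-r_i(E\setminus Y)\}$ for every $Y\subseteq E$.
\end{theorem}

The third theorem is needed only in Section \ref{SECtriang}. A function $p\colon2^V\to\ZZ$ with $p(\emptyset)=0$ is \emph{positively intersecting supermodular} if $p(X)+p(X')\le p(X\cap X')+p(X\cup X')$ whenever $X\cap X'\ne\emptyset$ and $p(X),p(X')>0$. A \emph{subpartition} is a possibly empty family $\X$ of disjoint nonempty sets. Let $q_\X(S)$ be the number of members of $\X$ that meet $S$.

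\begin{theorem}[B\'erczi and Frank \cite{BF18}]
\label{THMbf}
Let $p$ be positively intersecting supermodular, and let $S_1,\dots,S_k\subseteq V$. Let $t_i\ge|S_i|$ $(i\in[k])$ and $m(v)\ge|\{i\colon v\in S_i\}|$ $(v\in V)$ be integers with $\sum_it_i=m(V)$. The following are equivalent.
\begin{enumerate}
\item There are sets $S_i\subseteq S_i'\subseteq V$ with $|S_i'|=t_i$ such that each $v\in V$ lies in exactly $m(v)$ of them and each $X\subseteq V$ meets at least $p(X)$ of them.
\item For every $Y\subseteq V$ and every subpartition $\X$ of $V\setminus Y$,
\[
m(Y)+\sum_{X\in\X}p(X)\le\sum_{i=1}^k\min\bigl\{|Y|+|\X|,\ t_i-|S_i\setminus Y|+q_\X(S_i)\bigr\}.
\]
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{BF18} (Theorem 2 in the arXiv version) for the free matroid on $[k]$ and the initial bipartite graph joining $i$ to $S_i$. In our notation, the condition there is
\begin{multline*}
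\sum_{i\in Z}\bigl(t_i-|S_i|-|Y\setminus S_i|\bigr)+m(Y)-\sum_{i=1}^k|S_i\cap Y|\\
+\sum_{X\in\X}\bigl(p(X)-|Z\cup\{i\colon S_i\cap X\ne\emptyset\}|\bigr)\le\sum_{i=1}^k(t_i-|S_i|)
\end{multline*}
for all $Z\subseteq[k]$. The two terms of the minimum correspond to $i\in Z$ and $i\notin Z$.

Next let $P$ be a $0/1$ polytope. It has the \emph{integer decomposition property} if, for every $k\in\ZZ_{++}$, every integer vector in $kP$ is a sum of $k$ vertices of $P$. It has the \emph{integer Carath\'eodory property} if the distinct summands can always be chosen affinely independent. Our triangulations use only the vertices of $P$. A triangulation is
\begin{itemize}
\item \emph{unimodular} if, for each simplex, the vectors $(y,1)$ given by its vertices $y$ generate all integer vectors in their linear span over $\ZZ$;
\item \emph{regular} if it is the projection of the upper faces of a polytope obtained by giving heights to the vertices of $P$;
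\item \emph{flag} if vertices that are pairwise joined by edges always span a simplex.
\end{itemize}
A unimodular triangulation implies the integer Carath\'eodory property: express $x$ by the vertices of a simplex containing $x/k$. We use the standard link between regular triangulations and linear programming (see \cite{DRS10}) in the following form.

\begin{lemma}
\label{LEMlp}
Let $(B_\tau)_{\tau\in L}$ be a finite family of subsets of $A$, repetitions allowed, and let $P$ be the convex hull of their incidence vectors. Let $\Lambda\colon\RR^L\to\RR^N$ be linear. Suppose that, for every $k\in\ZZ_{++}$ and every integer vector $x\in kP$, the lexicographic maximum of $\Lambda(\lambda)$ subject to
\begin{align}
\label{EQfiber}
\sum_{\tau\in L}\lambda(\tau)(\chi^{B_\tau},1)=(x,k),\qquad\lambda\ge0
\end{align}
is attained by a unique vector, and that this vector is integral. Then $P$ has a regular unimodular triangulation.
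\end{lemma}

\begin{proof}
Up to scaling, the coefficient matrix of \eqref{EQfiber} has finitely many circuits, that is, nonzero kernel vectors of minimal support. For small $\varepsilon>0$, the sign of $\omega=\sum_i\varepsilon^i\Lambda_i$ on each circuit is the lexicographic sign of $\Lambda$. Let $\lambda^*$ be the lexicographic optimum and let $\lambda\neq\lambda^*$ be feasible. Then $\lambda-\lambda^*$ is a sum of circuits conforming to it in sign. Each of them is a feasible direction at $\lambda^*$, and so has negative $\omega$-value. Thus $\lambda^*$ is the unique maximizer of $\omega$.

Give each vertex of $P$ as its height the largest coefficient of $\omega$ among its indices, and consider the resulting regular subdivision. By linear programming duality, every nonnegative combination of the vertices of one cell is $\omega$-optimal for the point that it represents. If these vertices were affinely dependent, their sum would have two optimal representations. Hence every cell is a simplex. Finally, take an integer vector in the span of the vectors $(y,1)$ of a cell. After adding integer multiples of these vectors, its coefficients are positive. They then form an optimal solution, and so are integers.
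\end{proof}

\section{Lexicographic greedy algorithm}
\label{SEClex}

\subsection{Algorithm description}

Let $\T$ be a finite rooted forest whose nodes are linearly ordered so that parents precede their children. A \emph{weighting} is a vector $\mu\in\QQ_+^\T$. We denote by $\hat\mu(\tau)$ the total weight of $\tau$ and its descendants. A \emph{completion} of $\mu$ is a weighting obtained by distributing the weight of each non-leaf node among the leaves below it.

We are given an integral weighting $\mu_0$ supported on the roots, and a finite system
\begin{align}
\label{EQsystem}
\sum_{\tau\in\T}h_j(\tau)\mu(\tau)\le z_j\quad(j\in J)
\end{align}
with integer coefficients and right-hand sides. A weighting $\mu$ is \emph{admissible} if it satisfies \eqref{EQsystem} and $\hat\mu(\sigma)=\mu_0(\sigma)$ for every root $\sigma$. We make two assumptions.
\begin{description}
\item[(A1)] $h_j(\tau)-h_j(\sigma)\in\{0,1\}$ for every $j\in J$ and every child $\tau$ of a node $\sigma$.
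\item[(A2)] $\mu_0$ is admissible, and every admissible weighting has an admissible completion.
\end{description}

\begin{description}
\item[\textsc{Algorithm Lex}.]
\item[Step 1.] Set $\mu:=\mu_0$.
\item[Step 2.] Scan the non-root nodes $\tau$ in order. For each $\tau$, move from its parent $\sigma$ to $\tau$ the largest amount of weight that keeps $\mu$ admissible.
\item[Step 3.] Return $\mu$.
\end{description}

\subsection{Key lemma}

\begin{lemma}
\label{LEMkey}
Under {\rm(A1)} and {\rm(A2)}, the output of \textsc{Algorithm Lex} is integral. It is the unique admissible completion $\lambda$ of $\mu_0$ that lexicographically maximizes $(\hat\lambda(\tau))_{\tau\in\T}$.
\end{lemma}

\begin{proof}
By (A1), the amount moved to $\tau$ is the minimum of $\mu(\sigma)$ and the slacks in \eqref{EQsystem} of those $j$ with $h_j(\tau)=h_j(\sigma)+1$. Hence $\mu$ stays integral.

The admissible completions of $\mu_0$ are the rational points of a nonempty rational polytope. Thus a lexicographic maximizer $\lambda^*$ exists. It is unique because $\hat\lambda$ and $\lambda$ agree on the leaves. We show by induction that the amount moved to each $\tau$ is $\hat\lambda^*(\tau)$, which implies that the output is $\lambda^*$.

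Suppose that this holds for all nodes before $\tau$, and move the amount $\hat\lambda^*(\tau)$ to $\tau$. The result is the weighting obtained from $\lambda^*$ by returning the weight of each leaf to its lowest ancestor (possibly itself) that is a root or has been scanned. By (A1), moving weight upward does not increase the left-hand sides of \eqref{EQsystem}. So this weighting is admissible.

Suppose that a larger amount could be moved. By (A2), the resulting weighting has an admissible completion $\lambda$. Weight never leaves a subtree. Hence $\hat\lambda(\tau')\ge\hat\lambda^*(\tau')$ for every $\tau'$ before $\tau$, and $\hat\lambda(\tau)>\hat\lambda^*(\tau)$. This contradicts the choice of $\lambda^*$.
\end{proof}

\section{Packing restricted $b$-branchings}
\label{SECpacking}

In this section, we first determine when partial solutions can be extended to a packing. This supplies assumption (A2), and the packing theorem and its algorithm then follow from Lemma \ref{LEMkey}.

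\subsection{Extending partial solutions}

A \emph{partial solution} is a pair $(d,F)$ such that $d\in\ZZ_+^V$, the set $F\subseteq A$ is independent, $d_F^-\le d\le b$, and the tail of each arc of $F$ is reachable from $U(d)$ in $(V,F)$. An \emph{extension} of $(d,F)$ is a restricted $b$-branching $B\supseteq F$ with $d_B^-=d$. For $v\in V$, $Y\subseteq\delta^-(v)$, and nonempty $X\subseteq V$, define
\begin{align*}
\varphi_{v,Y}(d,F)&=|F\cap Y|+\max\bigl\{0,\ d(v)-\rho_v\bigl((\delta^-(v)\setminus Y)\cup F_v\bigr)\bigr\},\\
\psi_X(d,F)&=\max\bigl\{d_F^-(X),\ \one(X\cap U(d)=\emptyset)\bigr\}.
\end{align*}
Adding one arc to $F$ increases each of these values by $0$ or $1$. If $B$ is a restricted $b$-branching with $d_B^-=d$, then
\begin{align}
\label{EQcomplete}
\varphi_{v,Y}(d,B)=|B\cap Y|,\qquad\psi_X(d,B)=d_B^-(X),
\end{align}
the latter by Lemma \ref{LEMreach}. Let $R$ be the set of vertices reachable from $U(d)$ in $(V,F)$. It contains both ends of every arc of $F$. A set $X$ meets $R$ exactly when it meets $U(d)$ or is entered by $F$. Therefore
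\begin{align}
\label{EQpsi}
\psi_X(d,F)=d_F^-(X)+\one(X\cap R=\emptyset).
\end{align}

\begin{theorem}
\label{THMext}
Let $(d_1,F_1),\dots,(d_k,F_k)$ be partial solutions and let $c\in\ZZ_+^A$. They have extensions $B_1,\dots,B_k$ with $\sum_i\chi^{B_i}\le c$ if and only if
\begin{alignat}{2}
\label{EQext1}
&\sum_{i=1}^k\varphi_{v,Y}(d_i,F_i)\le c(Y)\quad&&(v\in V,\ Y\subseteq\delta^-(v)),\\
\label{EQext2}
&\sum_{i=1}^k\psi_X(d_i,F_i)\le c(\delta^-(X))\quad&&(\emptyset\ne X\subseteq V).
\end{alignat}
\end{theorem}

\begin{proof}
Necessity follows from \eqref{EQcomplete} and the monotonicity of $\varphi$ and $\psi$ in $F$. For sufficiency, put $c'=c-\sum_i\chi^{F_i}$. Condition \eqref{EQext1} for singletons $Y$ gives $c'\ge0$. Let $D'$ be the digraph on $V$ with $c'(a)$ new copies of each arc $a$. Extend each $\M_v$ by making the copies of $a$ parallel to $a$.

Let $R_i$ be the set of vertices reachable from $U(d_i)$ in $(V,F_i)$. By \eqref{EQpsi}, \eqref{EQext2}, and Theorem \ref{THMedm}, $D'$ has disjoint branchings $T_1,\dots,T_k$ with root sets $R_1,\dots,R_k$. We enlarge them separately at each vertex. Fix $v\in V$, let $E$ be the set of copies entering $v$, and write $F_{i,v}=F_i\cap\delta^-(v)$.

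\begin{claim}
\label{CLlocal}
There are disjoint sets $I_1,\dots,I_k\subseteq E$ such that, for each $i$,
\begin{align}
\label{EQlocal}
I_i\cup F_{i,v}\text{ is independent in $\M_v$ and has size }d_i(v),
\end{align}
and $T_i\cap E\subseteq I_i$.
\end{claim}

\begin{proof}
We first obtain \eqref{EQlocal} alone. Apply Theorem \ref{THMef} to the restrictions of $\M_v/F_{i,v}$ to $E$, with $s_i=d_i(v)-|F_{i,v}|$. Given $Y'\subseteq E$, let $Y$ be the set of arcs in $\delta^-(v)$ having no copy outside $Y'$. Then $|Y'|\ge c'(Y)$, and the rank of $E\setminus Y'$ in the $i$-th matroid is $\rho_v((\delta^-(v)\setminus Y)\cup F_{i,v})-|F_{i,v}|$. So the required inequality follows from \eqref{EQext1}.

Let $K=\{i\colon v\notin R_i\}$. The branching $T_i$ has one arc in $E$ if $i\in K$, and none otherwise. Let $Z$ be the set of these $|K|$ arcs. For $i\in K$ we have $F_{i,v}=\emptyset$ and $d_i(v)=b(v)$, so $I_i$ is a base of $\M_v$. Among all disjoint families satisfying \eqref{EQlocal}, choose one that maximizes the number of $i\in K$ with $I_i\cap Z\ne\emptyset$.

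Suppose that $I_j\cap Z=\emptyset$ for some $j\in K$. Since $|Z|=|K|$, there is $e\in Z$ such that no $i\in K$ has $I_i\cap Z=\{e\}$. Let $C$ be the circuit in $I_j\cup\{e\}$. As $e$ is not a loop, $C\setminus\{e\}$ is nonempty.
\begin{itemize}
\item If $e$ lies in none of $I_1,\dots,I_k$, replace an element of $C\setminus\{e\}$ by $e$ in $I_j$.
\item If $e\in I_l$, then $(I_l\setminus\{e\})\cup F_{l,v}$ does not span $e$, whereas $C\setminus\{e\}$ does. Hence it fails to span some $e'\in C\setminus\{e\}$. Exchange $e$ and $e'$ between $I_l$ and $I_j$.
\end{itemize}
In both cases \eqref{EQlocal} is preserved and $I_j$ now meets $Z$. By the choice of $e$, no set $I_i$ with $i\in K$ loses its last element of $Z$. This contradicts maximality.

Thus each $I_i$ with $i\in K$ contains exactly one element of $Z$. Condition \eqref{EQlocal} is the same for all $i\in K$, so we can permute these sets to obtain $T_i\cap E\subseteq I_i$.
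\end{proof}

Let $B_i$ consist of $F_i$ and the originals of the copies in the sets $I_i$, taken over all $v$. An independent set contains no two parallel elements. Hence $B_i$ is independent, $d_{B_i}^-=d_i$, and $\sum_i\chi^{B_i}\le c$. Every vertex is reachable from $R_i$ through $T_i$, and hence from $U(d_i)$ through $B_i$. By Lemma \ref{LEMreach}, $B_i$ is an extension of $(d_i,F_i)$.
\end{proof}

\subsection{Characterizing theorem for packings}

Let $b_1,\dots,b_k\in\ZZ_+^V$ satisfy $b_i\le b$. Let $\nu_1,\dots,\nu_k\in\ZZ_+$ be demands and let $c\in\ZZ_+^A$ be capacities. A \emph{packing} assigns an integer $\lambda(i,B)\ge0$ to each pair of an index $i$ and a restricted $b$-branching $B$ with $d_B^-=b_i$, so that
\[
\sum_B\lambda(i,B)=\nu_i\quad(i\in[k]),\qquad\sum_{i,B}\lambda(i,B)\chi^B\le c.
\]
Its \emph{members} are the pairs with $\lambda(i,B)>0$. Let $e_i$ be the $i$-th unit vector of $\RR^k$, and let $n$ be the number of vertices $v$ with $\delta^-(v)\ne\emptyset$.

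\begin{theorem}
\label{THMpacking}
A packing exists if and only if
\begin{alignat}{2}
\label{EQpack1}
&c(Y)\ge\sum_{i=1}^k\nu_i\max\{0,\ b_i(v)-\rho_v(\delta^-(v)\setminus Y)\}\quad&&(v\in V,\ Y\subseteq\delta^-(v)),\\
\label{EQpack2}
&c(\delta^-(X))\ge\sum_{i\colon b_i(X)=b(X)}\nu_i\quad&&(\emptyset\ne X\subseteq V).
\end{alignat}
In this case, there is a packing for which the vectors $(\chi^B,e_i)$ of the members are linearly independent. In particular, it has at most $|A|-n+k$ members.
\end{theorem}

For $b$-branchings with $c\equiv1$ and $\nu_i=1$, condition \eqref{EQpack1} reduces to $d_A^-(v)\ge\sum_ib_i(v)$. The first assertion is then the packing theorem of \cite{KKT20}.

To prove the theorem, we define the \emph{growth tree} $\G(d)$ of a vector $d\le b$. Its nodes are the sequences of distinct arcs such that
\begin{itemize}
\item the set $F$ of the arcs is independent and $d_F^-\le d$, and
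\item the tail of each arc lies in $U(d)$ or is the head of an earlier arc.
\end{itemize}
The root is the empty sequence, and a child is obtained by appending one arc. Each node $\tau$ gives a partial solution $(d_\tau,F_\tau)$ with $d_\tau=d$. Call $\tau$ \emph{complete} if $F_\tau$ is a restricted $b$-branching with indegree vector $d$. A complete node is a leaf.

If $B\ne F_\tau$ is an extension of $(d,F_\tau)$, then some arc of $B\setminus F_\tau$ can be appended to $\tau$. Indeed, let $R$ be the set reachable from $U(d)$ through $F_\tau$. If $R=V$, any arc of $B\setminus F_\tau$ will do. Otherwise $B$ has an arc leaving $R$, by Lemma \ref{LEMreach}. Thus every extension appears at a complete leaf below $\tau$.

Let $\T$ be the disjoint union of $\G(b_1),\dots,\G(b_k)$, let $\mu_0$ put weight $\nu_i$ on the $i$-th root, and take as \eqref{EQsystem} the inequalities
\begin{align}
\label{EQgrow}
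\sum_\tau\varphi_{v,Y}(d_\tau,F_\tau)\mu(\tau)\le c(Y),\qquad
\sum_\tau\psi_X(d_\tau,F_\tau)\mu(\tau)\le c(\delta^-(X))
\end{align}
for all $v$, $Y$, and $X$.

\begin{lemma}
\label{LEMgrow}
If \eqref{EQpack1} and \eqref{EQpack2} hold, then so do {\rm(A1)} and {\rm(A2)}. A completion $\lambda$ of $\mu_0$ is admissible if and only if it is supported on complete leaves and $\sum_\tau\lambda(\tau)\chi^{F_\tau}\le c$.
\end{lemma}

\begin{proof}
We have already observed (A1). For $\mu=\mu_0$, the system \eqref{EQgrow} is \eqref{EQpack1} and \eqref{EQpack2}. By \eqref{EQcomplete}, a weighting $\lambda$ on complete leaves satisfies \eqref{EQgrow} if and only if $\sum_\tau\lambda(\tau)\chi^{F_\tau}\le c$.

Let $\mu$ be admissible, and choose $N\in\ZZ_{++}$ with $N\mu$ integral. Apply Theorem \ref{THMext} to $N\mu(\tau)$ copies of each $(d_\tau,F_\tau)$, with capacities $Nc$. Give weight $1/N$ to a complete leaf below $\tau$ for each extension obtained. This is an admissible completion of $\mu$, which proves (A2). The same argument shows that a node of positive weight has an extension. So if it is a leaf, it is complete.
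\end{proof}

\begin{proof}[Proof of Theorem \ref{THMpacking}]
The characterization is Theorem \ref{THMext} for $\nu_i$ copies of each $(b_i,\emptyset)$. By Lemmas \ref{LEMkey} and \ref{LEMgrow}, the output $\lambda^*$ of \textsc{Algorithm Lex} is a packing.

Associate the vector $(\chi^{F_\tau},e_i)$ with a leaf $\tau$ of $\G(b_i)$. Suppose that the vectors of the leaves in the support of $\lambda^*$ satisfy a nontrivial linear relation, with rational coefficients $\gamma$. For small rational $\varepsilon>0$, both $\lambda^*+\varepsilon\gamma$ and $\lambda^*-\varepsilon\gamma$ are admissible completions of $\mu_0$. One of them is lexicographically better than $\lambda^*$, a contradiction.

Finally, all these vectors lie in the subspace
\[
H=\Bigl\{(x,y)\in\RR^A\times\RR^k\colon x(\delta^-(v))=\sum_ib_i(v)y_i\text{ whenever }\delta^-(v)\ne\emptyset\Bigr\},
\]
whose dimension is $|A|-n+k$.
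\end{proof}

The bound is tight for all $k$ and $n$. Let $D$ consist of a vertex $r$ and more than $b(v)$ parallel arcs from $r$ to each other vertex $v$. Take ordinary $b$-branchings, with $b_i(r)=0$ and $0<b_i(v)\le b(v)$ for $v\neq r$. Every arc set with indegree vector $b_i$ is then a $b$-branching, so the vectors $(\chi^B,e_i)$ span $H$. Choose a nonnegative integer combination $(c,\nu)$ of them outside the finitely many proper subspaces of $H$ that they span. Every packing for these data uses all of $c$, and thus has at least $\dim H$ members.

\subsection{Algorithm for finding a packing}

Although $\T$ is exponentially large, \textsc{Algorithm Lex} needs to visit only a small part of it.

\begin{theorem}
\label{THMalgo}
Given rank oracles for the matroids, one can check \eqref{EQpack1} and \eqref{EQpack2}, and find a packing as in Theorem \ref{THMpacking}, in strongly polynomial time.
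\end{theorem}

\begin{proof}
Let $\mu$ be a weighting with $c'=c-\sum_\tau\mu(\tau)\chi^{F_\tau}\ge0$. For fixed $v$, the slack of the first inequality in \eqref{EQgrow} is submodular in $Y$, because
\[
-\varphi_{v,Y}(d,F)=\min\bigl\{d(v),\rho_v\bigl((\delta^-(v)\setminus Y)\cup F_v\bigr)\bigr\}-d(v)-|F\cap Y|.
\]
By \eqref{EQpsi}, the slack of the second is $c'(\delta^-(X))-\sum_\tau\mu(\tau)\one(X\cap R_\tau=\emptyset)$, where $R_\tau$ is the reachable set of $\tau$. This is submodular in $X$, and we minimize it over the sets containing each fixed vertex. So the largest violation $\eta\ge0$ of \eqref{EQgrow} is found by $2|V|$ submodular function minimizations. These take strongly polynomial time (see \cite{Sch03}) if $\mu$ has polynomial support. Taking $\mu=\mu_0$ checks the two conditions.

Order the nodes by depth, and scan only the children of nodes of positive weight. Every node that ever receives positive weight lies on the path from a root to a leaf in the support of the output. By Theorem \ref{THMpacking}, there are at most $(|A|+k)(|A|+1)$ such nodes, each with at most $|A|$ children.

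To scan the child obtained from $\sigma$ by appending $a$, tentatively move the amount $\alpha=\min\{\mu(\sigma),c'(a)\}$, and compute $\eta$ for the result. No admissible move exceeds $\alpha$. By (A1), the largest admissible amount is $\alpha-\eta$.
\end{proof}

\section{Triangulation of the restricted $b$-branching polytope}
\label{SECtriang}

In this section the indegrees are no longer prescribed. We choose them by one run of \textsc{Algorithm Lex}, and then choose the arcs by a second run.

\subsection{Regular unimodular triangulation}

Let $f,g\in\ZZ_+^V$ and $\underline s,\overline s\in\ZZ_+$. Let $\B$ be the family of restricted $b$-branchings $B$ with $f\le d_B^-\le g$ and $\underline s\le|B|\le\overline s$. Assume that $\B\ne\emptyset$, and let $P$ be the convex hull of $\{\chi^B\colon B\in\B\}$.

\begin{theorem}
\label{THMtriang}
The polytope $P$ has a regular unimodular triangulation.
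\end{theorem}

\begin{proof}
We construct an objective $\Lambda$ satisfying the hypothesis of Lemma \ref{LEMlp}.

\medskip
\noindent\emph{The objective.}
Define a forest $\T_0$ as follows. Its nodes are the tuples $(s;v_1,\dots,v_j)$ with $s\in\ZZ_+$ and $0\le j\le b(V)-s$, where $v_1,\dots,v_j$ is a sequence of vertices in which each $v$ occurs at most $b(v)$ times. The roots are those with $j=0$, and a child is obtained by appending one vertex. A leaf has $j=b(V)-s$ and determines the vector $d=b-\sum_l\chi^{\{v_l\}}$, which satisfies $d(V)=s$. Identify each leaf with the root of a copy of $\G(d)$.

Order the nodes of the combined forest so that parents precede children and the nodes of $\T_0$ come first. Let $L$ be the set of complete leaves $\tau$ with $F_\tau\in\B$. Every member of $\B$ occurs in this way. For $\lambda\in\RR^L$, let $\Lambda(\lambda)$ consist of
\begin{align}
\label{EQsquares}
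-\sum_{\tau\in L}\lambda(\tau)\Bigl(|F_\tau|^2+\sum_{v\in V}d_{F_\tau}^-(v)^2\Bigr),
\end{align}
followed by the values $\hat\lambda(\tau)$ for all nodes in order. This map is injective, so the lexicographic maximizer subject to \eqref{EQfiber} is unique. For integral $(x,k)$ it is a vertex of a rational polytope, so it suffices to compare rational solutions.

Fix $k\in\ZZ_{++}$ and an integer vector $x\in kP$. We show that the maximizer is integral. We have
\begin{align}
\label{EQvalid}
x(Y)\le k\rho_v(Y)\quad(Y\subseteq\delta^-(v)),\qquad x(A[X])\le k(b(X)-1)\quad(\emptyset\ne X\subseteq V).
\end{align}
Put
\begin{align*}
u(v)&=\lceil x(\delta^-(v))/k\rceil,& m(v)&=k\,u(v)-x(\delta^-(v)),\\
W&=\{v\in V\colon m(v)>0\},& V_0&=\{v\in V\colon u(v)=b(v)\}.
\end{align*}
Then $u\le b$ and $0\le m(v)<k$. Call a vector $d$ \emph{balanced} if $d=u-\chi^S$ for some $S\subseteq W$ and $d(V)\in\{\lfloor x(A)/k\rfloor,\lceil x(A)/k\rceil\}$. Every restricted $b$-branching with a balanced indegree vector belongs to $\B$. A solution of \eqref{EQfiber} is \emph{balanced} if it uses only such $b$-branchings.

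For integers with a given weighted mean $y$, the mean of the squares is smallest exactly when all of them lie in $\{\lfloor y\rfloor,\lceil y\rceil\}$. Hence, provided that a balanced solution exists, the maximizers of \eqref{EQsquares} are precisely the balanced solutions. Existence will follow from Claims \ref{CLbalanced} and \ref{CLaxioms}.

\medskip
\noindent\emph{Choosing the indegrees.}
Let $\T_x$ be the subforest of $\T_0$ formed by the leaves with a balanced vector and their ancestors. For a node $\tau=(s;v_1,\dots,v_j)$ of $\T_x$, define
\[
t_\tau=u(V)-s,\qquad S_\tau=\{v\colon v\text{ occurs more than }b(v)-u(v)\text{ times in }\tau\}.
\]
Passing to a child adds at most one vertex to $S_\tau$. A leaf $\tau$ has the vector $u-\chi^{S_\tau}$. The leaves of $\T_x$ below a node $\tau$ realize exactly the sets $S$ with $S_\tau\subseteq S\subseteq W$ and $|S|=t_\tau$.

Since $x(A)=k\,u(V)-m(V)$, the roots of $\T_x$ have $t_\tau=\lfloor m(V)/k\rfloor$ and $t_\tau=\lceil m(V)/k\rceil$. Both values lie between $0$ and $|W|$, and there is just one root if they coincide. There is a unique weighting $\mu_0$ of the roots with
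\[
\sum_\tau\mu_0(\tau)=k,\qquad\sum_\tau\mu_0(\tau)t_\tau=m(V),
\]
and it is integral. Every balanced solution $\lambda$ induces a completion of $\mu_0$ in $\T_x$, namely the restriction of $\hat\lambda$ to the leaves of $\T_x$.

Define $p(X)=k-x(\delta^-(X))$ if $\emptyset\ne X\subseteq V_0$, and $p(X)=0$ otherwise. This function is positively intersecting supermodular.

\begin{claim}
\label{CLbalanced}
A completion $\mu$ of $\mu_0$ in $\T_x$ is induced by a balanced solution if and only if
\begin{align}
\label{EQcover}
\sum_{\tau\colon v\in S_\tau}\mu(\tau)=m(v)\quad(v\in V),\qquad
\sum_{\tau\colon X\cap S_\tau\ne\emptyset}\mu(\tau)\ge p(X)\quad(X\subseteq V).
\end{align}
\end{claim}

\begin{proof}
The equations say that the vectors $d_\tau=u-\chi^{S_\tau}$ satisfy $\sum_\tau\mu(\tau)d_\tau(v)=x(\delta^-(v))$. This is necessary, so assume it. Then every packing with these indegree vectors, demands $\mu$, and capacities $x$ uses all of $x$. After scaling $\mu$ and $x$ to integers, Theorem \ref{THMpacking} shows that $\mu$ is induced by a balanced solution if and only if \eqref{EQpack1} and \eqref{EQpack2} hold for these data.

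Condition \eqref{EQpack1} holds automatically. Let $r=\rho_v(\delta^-(v)\setminus Y)$. If $r\ge u(v)$, its right-hand side is zero. Otherwise $r\le d_\tau(v)$ for all $\tau$, and its right-hand side is $x(\delta^-(v))-kr$. This is at most $x(Y)$ by \eqref{EQvalid}.

Finally, $d_\tau(X)=b(X)$ holds exactly when $X\subseteq V_0$ and $X\cap S_\tau=\emptyset$. Hence \eqref{EQpack2} is equivalent to the inequalities in \eqref{EQcover}.
\end{proof}

Now take as \eqref{EQsystem} on $\T_x$ the inequalities
\begin{gather}
\label{EQdeg1}
\sum_\tau\one(v\in S_\tau)\,\mu(\tau)\le m(v),\\
\label{EQdeg2}
-\sum_\tau\min\bigl\{|Y|+|\X|,\ t_\tau-|S_\tau\setminus Y|+q_\X(S_\tau)\bigr\}\,\mu(\tau)\le-m(Y)-\sum_{X\in\X}p(X),
\end{gather}
for all $v\in V$, all $Y\subseteq V$, and all subpartitions $\X$ of $V\setminus Y$.

\begin{claim}
\label{CLaxioms}
This system satisfies {\rm(A1)} and {\rm(A2)}. A completion of $\mu_0$ is admissible if and only if it satisfies \eqref{EQcover}.
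\end{claim}

\begin{proof}
Adding a vertex of $Y$ to $S_\tau$ does not change $t_\tau-|S_\tau\setminus Y|+q_\X(S_\tau)$. Adding any other vertex decreases it by $0$ or $1$. This gives (A1).

Next we check that $\mu_0$ is admissible. Roots have $S_\tau=\emptyset$, so \eqref{EQdeg1} holds. Their values $t_\tau$ differ by at most one, so the sum on the left of \eqref{EQdeg2} equals $\min\{k(|Y|+|\X|),m(V)\}$. For nonempty $X\subseteq V_0$, \eqref{EQvalid} gives
\[
m(X)=k\,b(X)-x(A[X])-x(\delta^-(X))\ge p(X).
\]
Thus $p(X)\le\min\{k,m(X)\}$ for all $X$. Together with $m(v)<k$, this proves \eqref{EQdeg2}.

Let $\mu$ be any weighting that satisfies \eqref{EQdeg1} and has $\hat\mu=\mu_0$ on the roots. Choose $N$ with $N\mu$ integral. Apply Theorem \ref{THMbf} to $N\mu(\tau)$ copies of each pair $(S_\tau,t_\tau)$, with $Nm$ and $Np$. Its second condition is \eqref{EQdeg2}. The sets $S_i'$ in its first condition lie in $W$, because $m$ vanishes outside $W$. So they are realized by leaves below the corresponding nodes. Hence \eqref{EQdeg2} holds if and only if $\mu$ has a completion with weights in $\frac1N\ZZ$ that satisfies \eqref{EQcover}.

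If $\mu$ is supported on leaves, it is its own only completion. Since \eqref{EQcover} implies \eqref{EQdeg1}, we obtain the second assertion. Applied to a general admissible $\mu$, the same equivalence gives (A2).
\end{proof}

By Claims \ref{CLbalanced} and \ref{CLaxioms}, balanced solutions exist, and they induce exactly the admissible completions of $\mu_0$. By Lemma \ref{LEMkey}, maximizing the coordinates of $\Lambda$ that belong to $\T_0$ therefore fixes an \emph{integral} weighting $\mu^*$ of the leaves of $\T_x$.

\medskip
\noindent\emph{Choosing the arcs.}
Consider the growth trees attached to these leaves, with demands $\mu^*$ and capacities $x$. As shown in the proof of Claim \ref{CLbalanced}, conditions \eqref{EQpack1} and \eqref{EQpack2} hold, and the capacities must be used in full. By Lemma \ref{LEMgrow}, the admissible completions of $\mu^*$ are exactly the balanced solutions that induce $\mu^*$. By Lemma \ref{LEMkey}, the one that maximizes the remaining coordinates of $\Lambda$ is integral. Lemma \ref{LEMlp} now completes the proof.
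\end{proof}

\subsection{Integer Carath\'eodory property}

\begin{corollary}
\label{CORicp}
The polytope $P$ has the integer Carath\'eodory property. In particular, so do the $b$-branching polytope, the branching polytope, and the $r$-arborescence polytope, and each of them has a regular unimodular triangulation.
\end{corollary}

\begin{proof}
Apply Theorem \ref{THMtriang}. The $r$-arborescences are obtained from $b\equiv1$ and $f=g=b-\chi^{\{r\}}$.
\end{proof}

For $r$-arborescences, and whenever all indegrees are prescribed, the integer Carath\'eodory property already follows from Theorem \ref{THMpacking} with a single indegree vector and $c=x$. In this case it does not depend on Theorem \ref{THMbf}, and the decomposition is computed by Theorem \ref{THMalgo}.

\subsection{Limits of the triangulation theorem}

The usual next strengthening of a regular unimodular triangulation is a flag one. This is impossible even without matroid restrictions.

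\begin{proposition}
\label{PROPflag}
There is a $b$-branching polytope, on four vertices and six arcs, that has no flag triangulation.
\end{proposition}

\begin{proof}
Let $V=\{z,y_1,y_2,y_3\}$, with $b(z)=2$ and $b(y_i)=1$. Let $A$ consist of the arcs $(z,y_i)$ and $(y_i,z)$ for $i=1,2,3$. The $b$-branchings with $|B|=4$ and $d_B^-(z)=2$ form a face $Q$. They have the form $B_{ij}=A\setminus\{(z,y_i),(y_j,z)\}$, and by Lemma \ref{LEMreach} this set is a $b$-branching exactly when $i\ne j$. Up to scaling, the only affine dependence among the six vertices of $Q$ is
\[
\chi^{B_{12}}+\chi^{B_{23}}+\chi^{B_{31}}=\chi^{B_{21}}+\chi^{B_{32}}+\chi^{B_{13}}.
\]
Each side has three terms, so the midpoint of two vertices of $Q$ has no other representation as a convex combination of vertices. Hence every triangulation joins each pair of them by an edge. The six vertices are affinely dependent and do not span a simplex.
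\end{proof}

The constant $1$ in \eqref{EQsparsity} cannot be increased either.

\begin{proposition}
\label{PROPell}
For every integer $\ell\ge2$, there are a digraph, a vector $b$, and matroids $\M_v$ such that the convex hull of the independent sets $B$ with $|B[X]|\le b(X)-\ell$ $(\emptyset\ne X\subseteq V)$ lacks the integer decomposition property.
\end{proposition}

\begin{proof}
Let $V=\{z,y_1,y_2,y_3\}$, with $b(z)=\ell+1$ and $b(y_j)=\ell$. Let $A_0$ consist of $\ell-1$ arcs from $z$ to each of $y_1$ and $y_2$, and $\ell$ arcs from $z$ to $y_3$. The matroids at $y_1,y_2,y_3$ are free. Add two arcs from each $y_j$ to $z$. Identify these three pairs with the three perfect matchings of $K_4$, and let $\M_z$ be the graphic matroid of $K_4$.

Let $E$ be a forest of $K_4$ with $n_j$ arcs from $y_j$. Only the sets $X$ containing $z$ induce arcs. So $A_0\cup E$ satisfies the sparsity condition if and only if
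\begin{align}
\label{EQk4}
\sum_{j\in K}n_j\le1+|K\cap\{1,2\}|\quad(K\subseteq\{1,2,3\}).
\end{align}
The four spanning stars of $K_4$ have $n_1=n_2=n_3=1$, so they satisfy \eqref{EQk4}. By averaging them, $x=2\chi^{A_0}+\chi^{\delta^-(z)}$ lies in twice the convex hull.

A decomposition of $x$ would partition $K_4$ into two forests satisfying \eqref{EQk4}. The inequality for $K=\{3\}$ forces $n_3=1$ in both. Those for $K=\{1,3\}$ and $K=\{2,3\}$ then force $n_1=n_2=1$. Thus each forest has three pairwise adjacent edges and is a star. But the complement of a spanning star in $K_4$ is a triangle.
\end{proof}

\section{Concluding remarks}
\label{SECconcl}

We have extended the packing theorem for $b$-branchings to matroid restrictions and capacities, and have strengthened integer decomposition to a regular unimodular triangulation. The proofs need only an extension theorem whose inequalities change by at most one when a partial solution grows by one element. Lemma \ref{LEMkey} may therefore be useful for other packing problems with this feature.

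Our two examples leave special cases undecided. Proposition \ref{PROPflag} uses a vertex with $b(z)=2$, and we do not know whether every branching polytope has a regular unimodular flag triangulation. Proposition \ref{PROPell} uses a non-uniform matroid. We have not settled integer decomposition for $\ell\ge2$ when all the matroids are uniform, a case that includes unions of $\ell$ disjoint $r$-arborescences.

Finally, it would be interesting to know whether the $b$-bibranchings of \cite{Tak22bi} admit a similar triangulation. Our method does not seem to apply directly, since they include bipartite edge covers, and extending a partial edge coloring of a bipartite graph is hard in general.

\end{document}
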